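\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[a4paper,left=2.4cm,right=2.4cm,top=3cm,bottom=2.4cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\oS}{\overline{\mathbb{S}}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\DeclareMathOperator{\di}{div}

\begin{document}

\title[Well-posedness of activated Euler fluid flows]{A short proof of the well-posedness of three-dimensional activated Euler fluid flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

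\begin{abstract}
An activated Euler fluid is inviscid as long as the shear rate stays below a given threshold. For a response in which the stress becomes infinite at a finite shear rate, Bul\'{\i}\v{c}ek and M\'{a}lek proved that the spatially periodic problem has a unique global weak solution. We give a short proof of their theorem that uses neither a regularization nor a truncation. The Fourier--Galerkin system for the singular equation itself turns out to be globally solvable. The estimate that gives uniqueness then controls the derivatives of its solutions, and a single limit completes the proof. The method also enlarges the admissible range of the constitutive exponent from $0<a<1/2$ to $0<a<2/3$.
\end{abstract}
\keywords{Activated Euler fluid, limited shear rate, weak solution, existence, uniqueness, Galerkin method}
\subjclass[2020]{35Q35, 35D30, 76A05, 76D03}

\maketitle

\section{Introduction}\label{sec:1}

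To call an evolution problem \emph{well-posed} in Hadamard's sense is to make three claims: solutions exist for all times, the initial state determines them, and they depend on it continuously. For an incompressible fluid with velocity $\bv$ and pressure $p$, the problem in question is
\begin{equation}\label{balance}
\di\bv=0,\qquad \partial_t\bv+[\nabla\bv]\bv-\di\bS=-\nabla p,
\end{equation}
where $[\nabla\bv]\bv=(\bv\cdot\nabla)\bv$. Whether it is well-posed depends on the \emph{constitutive equation}, which links the stress $\bS$ to $\D\bv:=\frac12(\nabla\bv+(\nabla\bv)^{\mathrm T})$.

For the \emph{Euler fluid}, $\bS=\mathbb{O}$, weak solutions need not be unique even if they obey the energy inequality, see \cite{DS}. On the other hand, it has been known since the work of Ladyzhenskaya \cite{La} that a viscosity growing fast enough with $|\D\bv|$ leads to a well-posed three-dimensional problem. \emph{Activated Euler fluids}, which come from the classification in \cite{BMR}, lie between these two cases: they dissipate energy only where $|\D\bv|$ exceeds a threshold $m>0$. Bul\'{\i}\v{c}ek and M\'{a}lek \cite{BM} considered the response
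\begin{equation}\label{law}
\bS(\D):=f(|\D|)\frac{\D}{|\D|},\qquad f(s):=\sigma\frac{(s-m)_+}{(M^a-s^a)^{1/a}}\quad\text{for }0\le s<M,
\end{equation}
with $\bS(\mathbb{O}):=\mathbb{O}$, and showed that the periodic problem is well-posed for $0<a<1/2$. Their analysis builds on the studies \cite{BBMS,BHM} of limiting strain models and of equations with a~priori bounded gradients. A bound on the shear rate is also the defining feature of the \emph{thick fluids} treated in \cite{Ro,RS} by means of variational inequalities. The particular difficulty of \eqref{law} is that the stress has to be an integrable function, whereas the energy balance bounds approximate stresses only in $L^1$ and so allows them to concentrate.

The existence proof in \cite{BM}, the only one we know of, modifies the equation twice. A term $\varepsilon\di((1+|\D\bv|^2)\D\bv)$ is added, and in the Galerkin scheme for the new equation the singularity of $f$ is truncated. The truncation destroys the bound $|\D\bv|<M$. The derivative estimates are therefore obtained first with constants depending on $\varepsilon$, and then once more after the Galerkin limit has restored the bound. This requires a lower semicontinuity result for weighted quadratic forms, and it is followed by a second limit $\varepsilon\to0_+$.

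The aim of this note is to show that \emph{neither modification is needed}. Three remarks describe the argument and its sources.

First, a trigonometric polynomial with integrable stress cannot reach the shear rate $M$. Near a point of contact $x_0$ the stress would be at least of order $|x-x_0|^{-2/a}$, which is not integrable if $a\le2/3$. Thus the Galerkin system can be posed with the singular stress itself, and its solutions satisfy $|\D\bv^n|<M$ for all times. This is the step that shortens the proof. The principle that a regular function cannot reach a sufficiently singular value is familiar from thin films \cite{BF} and from second-gradient elasticity \cite{HK}.

Second, once this bound is available, the stability estimate behind uniqueness applies to a Galerkin solution and its translates in time and space. It yields all the derivative estimates at once. Comparison with translates is a classical device, see \cite{Ni,Br}. We take from \cite{BM} the uniqueness computation and the idea of applying the Sobolev inequality in time and space to the power $(1-a)/2$ of the stress; see also \cite{BHM}. In place of the quadratic forms used there, we need only one inequality for the scalar function $f$.

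Third, we pass to the limit by Minty's method \cite{Mi} in its resolvent form. One comparison function then gives both the constitutive equation and the strict inequality $|\D\bv|<M$.

Apart from textbook facts (the Picard--Lindel\"of theorem, Fej\'er means, and the Sobolev and Rellich theorems), everything we use is proved below. Precise statements and a plan of the proof are given in Section~\ref{sec:2}.

\section{Formulation of the problem and of the results}\label{sec:2}

We fix positive numbers $L$, $T$, $\sigma$, $a$, $m$, $M$ with $m<M$ and $a<1$, and write
\[
\Omega:=(0,L)^3,\qquad Q:=(0,T)\times\Omega,\qquad Q_\delta:=(\delta,T)\times\Omega.
\]
Given an $\Omega$-periodic field $\bv_0$, we seek $\Omega$-periodic $\bv$ and $p$ such that
\begin{equation}\label{problem}
\di\bv=0,\quad \partial_t\bv+[\nabla\bv]\bv-\di\bS(\D\bv)=-\nabla p\quad\text{in }Q,\qquad \bv(0)=\bv_0\quad\text{in }\Omega,
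\end{equation}
with $\bS(\cdot)$ as in \eqref{law}. In short, we shall prove the following.

\medskip
\begin{center}
\fbox{\parbox{0.8\textwidth}{\emph{If $0<a<2/3$, then every periodic divergence-free initial velocity with $\|\D\bv_0\|_\infty<M$ generates exactly one weak solution of \eqref{problem}.}}}
\end{center}
\medskip

We denote by $\|\cdot\|_r$ the norm of $L^r(\Omega)$, by $(\cdot,\cdot)$ the integral over $\Omega$ of a scalar product, and by $|\cdot|$ the Euclidean norm of a vector or a matrix. The space $W^{1,2}_{per,div}$ consists of the $\Omega$-periodic divergence-free vector fields of class $W^{1,2}_{loc}(\R^3)$, and
\[
X:=\{\bphi\in W^{1,2}_{per,div};\ \D\bphi\in L^\infty(\Omega)\}
\]
is the space of test functions. For $\bu,\bv\in W^{1,2}_{per,div}$, integration by parts and the relation $(\nabla\bv)^{\mathrm T}\bv=\frac12\nabla|\bv|^2$ give
\begin{equation}\label{ibp}
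\|\nabla\bv\|_2^2=2\|\D\bv\|_2^2,\qquad ([\nabla\bv]\bu,\bv)=0,\qquad
-(\bv\otimes\bv,\D\bu)=([\nabla\bv]\bv,\bu)=2([\D\bv]\bv,\bu).
\end{equation}

\begin{df}\label{def}
A weak solution of \eqref{problem} is a function $\bv$ such that
\begin{gather}
\bv\in W^{1,2}(0,T;L^2(\Omega))\cap L^2(0,T;W^{1,2}_{per,div}),\label{ws1}\\
|\D\bv|<M\ \text{ a.e. in }Q,\qquad \bS(\D\bv)\in L^1(Q),\label{ws2}\\
(\partial_t\bv,\bphi)-(\bv\otimes\bv,\D\bphi)+(\bS(\D\bv),\D\bphi)=0\quad\text{for all }\bphi\in X\text{ and a.a. }t\in(0,T),\label{ws3}\\
\lim_{t\to0_+}\|\bv(t)-\bv_0\|_2=0.\label{ws4}
\end{gather}
\end{df}

This is \cite[Definition~2.1]{BM}. The first condition in \eqref{ws2} is written there as $\|\D\bv\|_\infty<M$, and we have spelled out the pointwise meaning it has in the proof, see \cite[Subsections~4.7 and~4.10]{BM}. A uniform gap between $|\D\bv|$ and $M$ would mean that the stress is bounded; this is not proved in \cite{BM}, and we do not claim it. By Lemma~\ref{lem:test}, the exceptional set of times in \eqref{ws3} can be chosen independently of $\bphi$. In particular, one may take $\bphi=\bv(t)$, so every weak solution satisfies the energy equality.

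\begin{thm}[Bul\'{\i}\v{c}ek and M\'{a}lek]\label{main}
Let $0<a<1/2$, and let $\bv_0\in W^{1,2}_{per,div}$ satisfy $\|\D\bv_0\|_\infty\le m$. Then \eqref{problem} has exactly one weak solution, and
\begin{equation}\label{higher}
\bS(\D\bv)\in L^{2(1-a)}(Q).
\end{equation}
\end{thm}

This is \cite[Theorem~2.2]{BM}, where it is assumed in addition that $m<M-2$ and $\|\D\bv_0\|_\infty<m$. A few more lines give the next result. It covers the initial data of the informal statement in \cite[Section~2]{BM}, as well as a larger range of $a$.

\begin{thm}\label{ext}
Let $0<a<2/3$, and let $\bv_0\in W^{1,2}_{per,div}$ satisfy $\|\D\bv_0\|_\infty<M$. Then \eqref{problem} has exactly one weak solution, and
\[
\bS(\D\bv)\in L^q(Q_\delta)\quad\text{for all }\delta\in(0,T),\qquad q:=\max\{2(1-a),\tfrac53-a\}.
\]
If $\|\D\bv_0\|_\infty\le m$, one can take $\delta=0$.
\end{thm}

Section~\ref{sec:3} contains the stability estimate, from which uniqueness follows. In Section~\ref{sec:4} we apply the same estimate to the Galerkin approximations and prove existence. Section~\ref{sec:5} comments on the scope of the method, and the Appendix supplies two elementary lemmas.

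\section{Proof of uniqueness}\label{sec:3}

We measure the size of the stress by the function
\begin{equation}\label{W}
W(\D):=(1+|\bS(\D)|)^{\frac{1-a}{2}}.
\end{equation}
By Lemma~\ref{lem:S}, there is $c=c(\sigma,a,m,M)>0$ such that
\begin{equation}\label{mono}
(\bS(\bA)-\bS(\bB))\cdot(\bA-\bB)\ge c\,|W(\bA)-W(\bB)|^2
\end{equation}
for all symmetric matrices with $|\bA|,|\bB|<M$. Uniqueness needs only the sign of the left-hand side. We keep the right-hand side for use in the existence proof.

\begin{lemma}\label{lem:stab}
Let $\bu$ and $\bv$ have the properties \eqref{ws1} and \eqref{ws2} on a time interval $(s,t)$. Assume that, at almost every time in this interval, both satisfy the equation in \eqref{ws3} with $\bphi=\bu-\bv$. Then
\begin{equation}\label{stab}
\|\bu(t)-\bv(t)\|_2^2+2c\int_s^t\|W(\D\bu)-W(\D\bv)\|_2^2\le e^{2M(t-s)}\|\bu(s)-\bv(s)\|_2^2.
\end{equation}
\end{lemma}

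\begin{proof}
Put $\bz:=\bu-\bv$ and subtract the two equations. Since $[\nabla\bu]\bu-[\nabla\bv]\bv=[\nabla\bz]\bu+[\nabla\bv]\bz$, the identities \eqref{ibp} lead to
\[
\frac12\ddt\|\bz\|_2^2+(\bS(\D\bu)-\bS(\D\bv),\D\bu-\D\bv)=-([\D\bv]\bz,\bz)\le M\|\bz\|_2^2.
\]
Now \eqref{stab} follows from \eqref{mono} and Gronwall's lemma.
\end{proof}

The lemma applies to any two weak solutions. With $s=0$, it shows that they coincide if their initial values do, and that they depend continuously on these values in $L^2(\Omega)$.

\section{Galerkin approximations and their properties}\label{sec:4}

In Subsections~\ref{4.1}--\ref{4.3} we assume only that $0<a<2/3$ and that $\bv_0\in X$ satisfies $\|\D\bv_0\|_\infty<M$. The letter $C$ denotes constants that do not depend on $n$.

\subsection{The Galerkin system}\label{4.1}
Let $V_n$ be the space of real, divergence-free, $\Omega$-periodic trigonometric vector polynomials of degree at most $n$ in each variable. It is finite-dimensional and invariant under translations. Let $K_n$ be the product of the one-dimensional Fej\'er kernels of degree $n$, so that $K_n\ge0$ and $\int_\Omega K_n=1$. Convolution with $K_n$ commutes with derivatives and does not increase any $L^r$-norm. For $\bphi\in X$ we have
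\begin{equation}\label{fejer}
K_n*\bphi\in V_n,\qquad \|\D(K_n*\bphi)\|_\infty\le\|\D\bphi\|_\infty,\qquad K_n*\bphi\to\bphi\ \text{ in }W^{1,2}(\Omega).
\end{equation}

We look for $\bv^n$ with values in the open subset $U_n:=\{\bu\in V_n;\ \|\D\bu\|_\infty<M\}$ of $V_n$ such that
\begin{equation}\label{gal}
(\partial_t\bv^n,\bphi)-(\bv^n\otimes\bv^n,\D\bphi)+(\bS(\D\bv^n),\D\bphi)=0\quad\text{for all }\bphi\in V_n,\qquad \bv^n(0)=K_n*\bv_0.
\end{equation}
This is an ordinary differential equation with a locally Lipschitz right-hand side on $U_n$, and $\bv^n(0)\in U_n$ by \eqref{fejer}. It therefore has a maximal solution $\bv^n\in C^1([0,T_n);U_n)$, where $0<T_n\le\infty$. We set
\[
\bS^n:=\bS(\D\bv^n),\qquad w^n:=W(\D\bv^n).
\]
Both functions are locally Lipschitz on $[0,T_n)\times\R^3$.

\subsection{Energy and derivative estimates}\label{4.2}
The choice $\bphi=\bv^n$ in \eqref{gal} gives
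\begin{equation}\label{energy}
(\partial_t\bv^n,\bv^n)+(\bS^n,\D\bv^n)=0.
\end{equation}
As $f$ vanishes on $[0,m]$, we have $\bS^n\cdot\D\bv^n\ge m|\bS^n|$. Using also \eqref{ibp} and $|\D\bv^n|<M$, we find that, at every time in $[0,T_n)$,
\begin{equation}\label{est1}
\|\bv^n\|_2\le\|\bv_0\|_2,\qquad \|\nabla\bv^n\|_2^2\le2M^2L^3,\qquad m\|\bS^n\|_1\le\|\bv_0\|_2\|\partial_t\bv^n\|_2.
\end{equation}

Let $0\le s<t<T_n$ and $0<\eta<T_n-t$. Let $\bu$ be one of the four translates $\bv^n(\cdot+\eta\boldsymbol{e})$, where $\boldsymbol{e}$ is a coordinate vector of $\R\times\R^3$. Then $\bu$ takes values in $U_n$ and also solves the differential equation in \eqref{gal}, so Lemma~\ref{lem:stab} applies to $\bu$ and $\bv^n$. We divide \eqref{stab} by $\eta^2$ and let $\eta\to0_+$. Dominated convergence applies, because $\bv^n$ is $C^1$ and $w^n$ is locally Lipschitz. Summing over the four directions and writing $\nabla_{t,x}:=(\partial_t,\nabla)$, we get
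\begin{equation}\label{est2}
\|\nabla_{t,x}\bv^n(t)\|_2^2+2c\int_s^t\|\nabla_{t,x}w^n\|_2^2\le e^{2M(t-s)}\bigl(\|\partial_t\bv^n(s)\|_2^2+2M^2L^3\bigr).
\end{equation}

\subsection{Global solvability of the Galerkin system}\label{4.3}
Fix $n$ and suppose that $T_n<\infty$. By \eqref{est2} with $s=0$, the norm $\|\partial_t\bv^n\|_2$ is bounded on $[0,T_n)$, and by \eqref{est1} so is $\|\bS^n\|_1$. Hence $\bv^n(t)$ converges in $V_n$, as $t\to T_n$, to some $\bu$ with $|\D\bu|\le M$. With the convention $f(M):=\infty$, Fatou's lemma gives
\begin{equation}\label{finite}
\int_\Omega f(|\D\bu|)<\infty.
\end{equation}

Assume that $|\D\bu(x_0)|=M$ at some point $x_0$. The smooth nonnegative function $M^2-|\D\bu|^2$ then vanishes at $x_0$ together with its gradient. Since $1-r^a\le1-r^2$ for $r\in[0,1]$, there is a constant $\kappa>0$ such that
\[
M^a-|\D\bu(x)|^a\le M^{a-2}\bigl(M^2-|\D\bu(x)|^2\bigr)\le\kappa|x-x_0|^2.
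\]
Consequently,
\[
f(|\D\bu(x)|)\ge\frac{\sigma(M-m)}{2\kappa^{1/a}}\,|x-x_0|^{-2/a}\qquad\text{for $x$ near $x_0$}.
\]
As $2/a>3$, this contradicts \eqref{finite}. Thus $\bu\in U_n$, and the solution can be continued beyond $T_n$, contrary to its maximality. We conclude that $T_n=\infty$.

\subsection{Higher integrability of the stress}\label{4.4}
Here and in Subsection~\ref{4.5} we work under the assumptions of Theorem~\ref{main}. By \eqref{fejer} we have $|\D\bv^n(0)|\le m$, so $\bS^n(0)=\mathbb{O}$. Taking $t=0$ and $\bphi=\partial_t\bv^n(0)$ in \eqref{gal}, and using the last identity in \eqref{ibp}, we obtain
\begin{equation}\label{init}
\|\partial_t\bv^n(0)\|_2\le2m\|\bv_0\|_2.
\end{equation}
Thus the right-hand side of \eqref{est2} is bounded independently of $n$ for $s=0$ and $t\le T$. Together with \eqref{est1} and the inequality $(w^n)^2\le1+|\bS^n|$, this shows that
\begin{equation}\label{est3}
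\|\bv^n\|_{W^{1,2}(Q)}+\sup_{t\in[0,T]}\|\bS^n(t)\|_1+\|w^n\|_{W^{1,2}(Q)}\le C.
\end{equation}
Since $Q$ is a box in $\R^4$, the space $W^{1,2}(Q)$ is embedded in $L^4(Q)$. Therefore
\begin{equation}\label{est4}
\int_Q|\bS^n|^{2(1-a)}\le\int_Q(w^n)^4\le C.
\end{equation}

\subsection{The limit \texorpdfstring{$n\to\infty$}{in n}}\label{4.5}
Put $q:=2(1-a)>1$. By \eqref{est3}, \eqref{est4}, the bound $|\D\bv^n|<M$ and Rellich's theorem, a subsequence satisfies
\begin{equation}\label{conv}
\begin{aligned}
\bv^n&\to\bv&&\text{weakly in }W^{1,2}(Q)\text{ and strongly in }L^2(Q),\\
\D\bv^n&\to\D\bv&&\text{weakly$^*$ in }L^\infty(Q),\\
\bS^n&\to\oS&&\text{weakly in }L^q(Q).
\end{aligned}
\end{equation}
The limit $\bv$ satisfies \eqref{ws1}, and so it belongs to $C([0,T];L^2(\Omega))$. The trace at $t=0$ is weakly continuous and $\bv^n(0)\to\bv_0$ in $L^2(\Omega)$, which gives \eqref{ws4}.

We fix $\bphi\in\bigcup_kV_k$, multiply \eqref{gal} by a bounded function of time, integrate, and use \eqref{conv}. The result is
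\begin{equation}\label{limeq}
(\partial_t\bv,\bphi)-(\bv\otimes\bv,\D\bphi)+(\oS,\D\bphi)=0
\end{equation}
for a.a.\ $t$. By Lemma~\ref{lem:test}, for a.a.\ $t$ this holds for all $\bphi\in X$, and in particular for $\bphi=\bv(t)$. Combining this with \eqref{energy} and \eqref{conv}, we get
\begin{equation}\label{product}
\int_Q\bS^n\cdot\D\bv^n=-\int_Q\partial_t\bv^n\cdot\bv^n\ \longrightarrow\ -\int_Q\partial_t\bv\cdot\bv=\int_Q\oS\cdot\D\bv.
\end{equation}

We now identify $\oS$. By Lemma~\ref{lem:S}, there is a measurable field $\bB$ of symmetric matrices such that
\[
|\bB|<M\quad\text{and}\quad\bB+\bS(\bB)=\D\bv+\oS\qquad\text{a.e. in }Q.
\]
The second relation shows that $\bS(\bB)\in L^q(Q)$. Hence \eqref{mono}, \eqref{conv} and \eqref{product} yield
\[
0\le\lim_{n\to\infty}\int_Q(\bS^n-\bS(\bB))\cdot(\D\bv^n-\bB)=\int_Q(\oS-\bS(\bB))\cdot(\D\bv-\bB)=-\int_Q|\D\bv-\bB|^2.
\]
So $\D\bv=\bB$, which means that $|\D\bv|<M$ a.e.\ in $Q$ and $\bS(\D\bv)=\oS\in L^q(Q)$. This is \eqref{ws2} and \eqref{higher}, and it turns \eqref{limeq} into \eqref{ws3}. Theorem~\ref{main} is proved. \qed

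\subsection{Proof of Theorem \ref{ext}}\label{4.6}
Now \eqref{init} may fail, and we replace it by an integrated bound. Let $F(r):=\int_0^rf$. Taking $\bphi=\partial_t\bv^n$ in \eqref{gal} and using \eqref{ibp} and \eqref{est1}, we get
\[
\|\partial_t\bv^n\|_2^2+\ddt\int_\Omega F(|\D\bv^n|)=-2([\D\bv^n]\bv^n,\partial_t\bv^n)\le\frac12\|\partial_t\bv^n\|_2^2+2M^2\|\bv_0\|_2^2.
\]
As $F$ is nonnegative and nondecreasing, it follows that
\[
\int_0^T\|\partial_t\bv^n\|_2^2\le E:=2L^3F(\|\D\bv_0\|_\infty)+4M^2T\|\bv_0\|_2^2.
\]
By \eqref{est1}, $\bv^n$ is thus bounded in $W^{1,2}(Q)$ and $\bS^n$ is bounded in $L^1(Q)$.

Given $\delta\in(0,T)$, choose $s_n\in(0,\delta)$ with $\|\partial_t\bv^n(s_n)\|_2^2\le E/\delta$. If $\|\D\bv_0\|_\infty\le m$, we may instead take $\delta=s_n=0$ and use \eqref{init}. Then \eqref{est2} with $s=s_n$ gives \eqref{est3} and \eqref{est4} on the time interval $[\delta,T]$, with constants depending on $\delta$. In addition, by H\"older's inequality and the embedding of $W^{1,2}(\Omega)$ in $L^6(\Omega)$,
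\[
\int_{Q_\delta}|\bS^n|^{\frac53-a}\le\int_{Q_\delta}|\bS^n|^{\frac23}(w^n)^2\le\int_\delta^T\|\bS^n\|_1^{\frac23}\|w^n\|_6^2\le C(\delta).
\]
Hence $\bS^n$ is bounded in $L^q(Q_\delta)$ for the exponent $q$ of Theorem~\ref{ext}, and $q>1$ because $a<2/3$.

Take a subsequence for which the first two lines of \eqref{conv} hold. Its limit $\bv$ satisfies \eqref{ws1} and \eqref{ws4}. For each $\delta$, the argument of Subsection~\ref{4.5} applies on $Q_\delta$ to a further subsequence. It shows that $|\D\bv|<M$ a.e.\ in $Q_\delta$, that $\bS(\D\bv)$ is the weak limit of $\bS^n$ in $L^q(Q_\delta)$, and that \eqref{ws3} holds on $(\delta,T)$. Finally,
\[
\|\bS(\D\bv)\|_{L^1(Q_\delta)}\le\sup_n\|\bS^n\|_{L^1(Q)}<\infty
\]
for every $\delta$, so $\bS(\D\bv)\in L^1(Q)$. Thus $\bv$ is a weak solution, and it is unique by Section~\ref{sec:3}. \qed

\section{Concluding remarks}\label{sec:5}

The formula \eqref{law} entered the proof only through three properties of the locally Lipschitz function $f$: it vanishes near the origin, it satisfies $0\le f'\le C(1+f)^{1+a}$, and it grows at least like $(M-s)^{-1/a}$ as $s\to M$. The response with two activations described in \cite[Section~1]{BM} has these properties too. Both theorems therefore hold for it, with the lower activation threshold in the role of $m$.

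Since the weak solution is unique, the whole sequence $\bv^n$ converges to it in $L^2(Q)$. The plain Fourier--Galerkin scheme is thus a convergent method for \eqref{problem} that respects the bound on the shear rate. Periodicity was essential to the argument, because \eqref{est2} rests on the invariance of $V_n$ under translations.

\appendix
\section{Properties of the stress and of the test functions}\label{app}

We write $\mathcal{B}_M:=\{\bB\in\R^{3\times3}_{sym};\ |\bB|<M\}$.

\begin{lemma}\label{lem:S}
Let $0<a<1$. The functions $\bS$ and $W$ from \eqref{law} and \eqref{W} are locally Lipschitz on $\mathcal{B}_M$ and satisfy \eqref{mono}. The map $\bB\mapsto\bB+\bS(\bB)$ is a homeomorphism of $\mathcal{B}_M$ onto $\R^{3\times3}_{sym}$.
\end{lemma}

\begin{proof}
The function $f$ vanishes on $[0,m]$ and is smooth on $[m,M)$, which gives the Lipschitz property. Put $g(s):=(M^a-s^a)^{1/a}$. On $(m,M)$ we have
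\[
f'=\sigma\,\frac{M^a-ms^{a-1}}{g^{1+a}},\qquad (1+f)\,g=g+\sigma(s-m).
\]
The numerator in the first formula lies between $0$ and $M^a$. The right-hand side of the second is continuous and positive on the closed interval $[m,M]$, so $1/g\le C(1+f)$. Hence $0\le f'\le C(1+f)^{1+a}$. For $h:=(1+f)^{(1-a)/2}$ this implies
\[
(h')^2=\frac{(1-a)^2}{4}\,\frac{(f')^2}{(1+f)^{1+a}}\le Cf'\qquad\text{on }(0,M)\setminus\{m\}.
\]
Let $\bA,\bB\in\mathcal{B}_M$, and assume by symmetry that $r:=|\bB|\le s:=|\bA|$. Then
\[
|W(\bA)-W(\bB)|^2=\Bigl(\int_r^sh'\Bigr)^2\le(s-r)\int_r^s(h')^2\le C(s-r)(f(s)-f(r)).
\]
Moreover, $\bS(\bA)\cdot(\bA-\bB)\ge f(s)(s-r)$ and $\bS(\bB)\cdot(\bB-\bA)\ge f(r)(r-s)$ by the Cauchy--Schwarz inequality. Adding these two inequalities, we arrive at \eqref{mono}.

Finally, $\bB\mapsto\bB+\bS(\bB)$ preserves directions and acts on lengths by $s\mapsto s+f(s)$, which is an increasing homeomorphism of $[0,M)$ onto $[0,\infty)$.
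\end{proof}

\begin{lemma}\label{lem:test}
Let $\bv$ satisfy \eqref{ws1} and let $\oS\in L^1(Q)$. Assume that, for each $\bphi\in\bigcup_kV_k$, the identity \eqref{limeq} holds for a.a.\ $t$. Then, outside a single null set of times, it holds for all $\bphi\in X$.
\end{lemma}

\begin{proof}
The space $\bigcup_kV_k$ is the linear span of a countable set. So, outside one null set of times, \eqref{limeq} holds on this whole space, $\partial_t\bv(t)$ belongs to $L^2(\Omega)$, and $\bv(t)\otimes\bv(t)$ and $\oS(t)$ belong to $L^1(\Omega)$. Fix such a time and let $\bphi\in X$. By \eqref{fejer}, $K_k*\bphi\to\bphi$ in $L^2(\Omega)$ and $\D(K_k*\bphi)\to\D\bphi$ weakly$^*$ in $L^\infty(\Omega)$. We insert $K_k*\bphi$ in \eqref{limeq} and let $k\to\infty$.
\end{proof}

\end{document}
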